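# Learning socially optimal tolls in a service system with unobserved balking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regulator of an M/G/$s$ queue announces the current delay and charges a toll. Customers have private valuations, and those who find the delay and the toll too costly leave unobserved. The regulator wants to maximize social welfare, but knows neither the arrival rate nor the distributions of the valuations and service requirements. We determine the order of the minimax regret over a horizon $T$, for nonparametric classes of these distributions. It is $\log T$ if the valuations have a bounded density, $T^{(1-\alpha)/2}$ if their distribution function is $\alpha$-Hölder with $\alpha<1$, and $\sqrt T$ if no regularity is assumed. A single policy attains all these rates. The lower bounds hold even if balking customers are observed and only the arrival rate is unknown.

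Learning is fast because a draining queue takes the full price of admission through every level that matters for the optimal toll. If only the queue length is available, as in Naor's model, this effect disappears and the minimax regret has order $T^{2/(3+\alpha)}$.

## 1. Introduction

A customer who joins a queue delays later customers and has no reason to take this into account. Naor [14] showed that a toll can restore the social optimum. Operators of computing clusters or charging stations can now adjust such a toll in real time. The right toll, however, depends on the potential demand and on what customers are willing to pay, and the operator rarely knows either.

This paper asks how much welfare must be lost while the optimal tolls are learned. There are two obstacles. Customers who balk leave no record, so the potential demand is hidden. Moreover, those who join do not reveal their valuations, so the objective itself is never observed. Consumer surplus is the integral of demand over prices *above* the one charged, which suggests that the regulator must experiment with prices known to be too high. In a related taxation problem without congestion, such experiments make a regret of order $T^{2/3}$ unavoidable [7].

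We consider an M/G/$s$ queue in which a customer with valuation $Y$ joins if $Y$ is at least the *full price* $P(t)$, that is, the toll plus the cost of the announced delay. Our starting point is the idea behind the estimator of Inoue, Ravner and Mandjes [11]. Given the observed state, the joining customers form a point process with an explicit intensity, here

$$\Lambda(P(t)),\qquad \Lambda(y):=\lambda\,\mathbb P(Y\ge y).$$

The variation in the delay therefore reveals demand that is never seen, and no stationary analysis of the queue is needed. In [11] this gives a parametric estimator of customer patience. We use it to solve a control problem.

Two properties of the optimal policy make this possible. First, it depends on demand only through the integrals $\int_y^\infty\Lambda$, for $y$ at or above the price charged in an empty system. Second, whenever a congested system drains, the optimal full price passes continuously through all these values of $y$. The optimal policy thus performs by itself the experiment needed to learn it.

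### 1.1. Contributions

The table gives the order of the minimax regret.

| Information | Bounded density | $\alpha$-Hölder cdf, $0<\alpha<1$ | No regularity |
|---|---|---|---|
| Delay (M/G/$s$) | $\log T$ | $T^{(1-\alpha)/2}$ | $T^{1/2}$ |
| Queue length (M/M/1) | $T^{1/2}$ | $T^{2/(3+\alpha)}$ | $T^{2/3}$ |

- Theorem 1 gives one policy that attains the first row, with no extra logarithmic factors. It uses neither the horizon nor the regularity of the valuations. The benchmark is a planner who knows the model and sees every valuation.
- Theorem 2 gives matching lower bounds for every number of servers and every service distribution covered by Theorem 1. They remain valid when balking customers are observed, so this censoring costs at most a constant factor.
- Theorem 3 establishes the second row. For the same customers and the same server, replacing queue lengths by delays can reduce the regret from $\sqrt T$ to $\log T$.

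### 1.2. Related literature

With known primitives, socially optimal admission of customers with random rewards is classical [12, 13]. For homogeneous customers, some service disciplines achieve the optimum without any knowledge of the parameters [10, 17]. Inference from unobserved balking was developed in [11]. It was applied to parametric valuation distributions in [15], together with an iterative scheme for the revenue-maximizing price.

The closest results on learning to maximize welfare assume that rewards are known or observed. Cohen, Subramanian and Zhang [9] study Naor's model with one known reward and unknown rates, and obtain bounded or nearly logarithmic regret. Weber, Bušić and Zhu [20] obtain regret $O(\sqrt{T\log T})$ for a Markovian queue with finitely many observed classes. Boursier et al. [3] obtain regret $O(\sqrt T)$ for a single server without a waiting room when rewards are observed, and note that margin conditions give logarithmic regret.

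Work on pricing queues with private valuations concerns revenue. Bodas et al. [1] tune a flat price by stochastic gradient descent. Chen, Hong and Liu [8] learn queue-length thresholds for a menu of $L$ prices, under a more general dependence of demand on congestion than ours. Their regret is of order $\sqrt{LT}$ up to a logarithmic factor.

Several of our tools have precedents. Expressing regret through the gaps in the optimality equation goes back at least to [6], and the quadratic loss from a misplaced threshold is familiar from the multisecretary problem [4]. Den Boer and Zwart [2] observed that state-dependent prices can explore by themselves, in a parametric inventory model. Lemma 4 is a queueing counterpart of the observation in [3] that the optimal threshold depends only on accepted tasks. The lower bound in Theorem 3 adapts the mechanism of Cesa-Bianchi, Colomboni and Kasy [7].

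We know of no earlier regret bound for learning socially optimal tolls from joining decisions when the valuation distribution is unknown.

### 1.3. Paper organization

Section 2 introduces the model and the optimal tolls. Section 3 presents the learning policy and its regret, and Section 4 the lower bound. Section 5 treats queue-length information, and Section 6 concludes. Technical lemmas are proved in the appendix.

## 2. Model and preliminaries

### Model description

There are $s\ge1$ servers, the discipline is first-come first-served, and the system starts empty. Potential customers arrive at the epochs $t_i$ of a Poisson process with rate $\lambda>0$. Customer $i$ has a valuation $Y_i\sim H$ and a service requirement $B_i\sim G$, all independent.

Waiting has a known cost per unit time, common to all customers, and valuations have a known upper bound. We choose units so that both equal 1. Thus $Y\in[0,1]$. Throughout, $\mathbb EY>0$, $m:=\mathbb EB>0$ and $\mathbb EB^2<\infty$.

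The state $\mathbf V(t)$ lists, in increasing order, the times until the servers become free. It takes values in $\mathcal W:=\{\mathbf w:0\le w_1\le\dots\le w_s\}$, and $V_1(t)$ is the virtual waiting time. We write

$$|\mathbf w|:=w_s,\qquad \mathbf w\ominus t:=((w_i-t)^+)_{i\le s},\qquad \mathbf w\oplus b:=\operatorname{sort}(w_1+b,w_2,\dots,w_s).$$

The state moves by $\ominus$ as time passes and by $\oplus$ when a customer joins. Both maps preserve the coordinatewise order and are 1-Lipschitz in each argument. Lipschitz constants on $\mathcal W$ refer to the maximum norm.

At time $t$ the regulator announces $V_1(t-)$ and a toll $p(t)\ge0$. An arriving customer joins if and only if her valuation is at least $P(t):=V_1(t-)+p(t)$. Her service requirement is revealed when she joins, which is what makes exact delay announcements possible.

A *policy* chooses $p(t)$ predictably from the joining epochs and service requirements seen so far, possibly with independent randomization. Tolls are transfers, so the expected welfare is

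$$S(T):=\mathbb E\sum_{t_i\le T}\big(Y_i-V_1(t_i-)\big)\mathbf 1\{Y_i\ge P(t_i)\}.$$

The joining process has intensity $\Lambda(P(t))$. The consumer surplus rate at price $y\ge0$ is

$$\Phi(y):=\int_y^\infty\Lambda(x)\,dx=\lambda\,\mathbb E(Y-y)^+ .$$

We set $\Phi(y):=\Phi(0)$ for $y<0$.

Let $Z_{t_0}(t)$ be the maximum of $0$ and the numbers $t_i+1+B_i-t$ with $t_0<t_i\le t$, and put $Z:=Z_0$. Nobody joins when the delay exceeds 1. Hence, under any policy,

$$|\mathbf V(t)|\le\max\{|\mathbf V(t_0)|-(t-t_0),\,Z_{t_0}(t)\},\qquad t\ge t_0. \tag{1}$$

The Poisson void probability and Campbell's formula give

$$\mathbb P(Z_{t_0}(t)=0)\ge e^{-\lambda(1+m)},\qquad \mathbb E Z_{t_0}(t)^j\le\lambda\,\mathbb E(1+B)^{j+1},\quad j=1,2. \tag{2}$$

In particular, no stability condition is needed.

### Optimal tolls

Let $\mathscr C$ be the class of nonincreasing Lipschitz functions on $\mathbb R$ that are constant on $(-\infty,0]$ and vanish on $[1,\infty)$. It contains $\Phi$, which is $\lambda$-Lipschitz.

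For $\Psi\in\mathscr C$, a *solution for* $(\Psi,G)$ consists of a number $\gamma$ and a nondecreasing Lipschitz function $u$ on $\mathcal W$, with $u(\mathbf 0)=0$, such that for all $\mathbf w\in\mathcal W$ and $t\ge0$,

$$u(\mathbf w)-u(\mathbf w\ominus t)=\int_0^t\big[\gamma-\Psi(q(\mathbf w\ominus x))\big]dx,\qquad q(\mathbf w):=w_1+\mathbb E\,u(\mathbf w\oplus B)-u(\mathbf w). \tag{3}$$

We call $q$ the *schedule* of the solution. For the true primitives $(\Phi,G)$ we denote it by $q^*$, and we put $q^\circ:=q^*(\mathbf 0)$. The toll $q^*(\mathbf w)-w_1$ is the external cost of joining in state $\mathbf w$.

**Lemma 1.** *For every $\Psi\in\mathscr C$ and every $G$ with finite mean $m$, a solution exists. In every solution, $u$ is $\gamma$-Lipschitz, $q$ is $(1+2\gamma)$-Lipschitz, and*

$$\Psi(q(\mathbf w))\le\Psi(q(\mathbf 0))=\gamma,\qquad w_1\le q(\mathbf w)\le w_1+\gamma m .$$

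*For the true primitives, moreover, $\gamma\ge\lambda\,\mathbb EY/(1+\lambda m)$, $q^*\ge q^\circ$, and*

$$\Phi(q^*(\mathbf w))\ge\gamma e^{-\lambda|\mathbf w|}\quad\text{whenever }w_1=0. \tag{4}$$

The next lemma shows that errors in the primitives pass linearly into the schedule. Taking $\Delta=0$ shows that the schedule is unique.

**Lemma 2.** *Let $\Psi\in\mathscr C$ be $\lambda$-Lipschitz. Let $q$ be the schedule of a solution for $(\Psi,G)$, and let $(\hat\gamma,\hat u)$ be a solution for $(\hat\Psi,\hat G)$ with schedule $\hat q$. If*

$$\Delta:=\|\hat\Psi-\Psi\|_\infty+\int_0^\infty|\hat G(x)-G(x)|\,dx\le1,$$

*then $\hat\gamma\le\lambda+1$ and $|\hat q(\mathbf w)-q(\mathbf w)|\le C_0\Delta(1+|\mathbf w|)$ for all $\mathbf w$. The constant $C_0\ge1$ depends only on upper bounds for $\lambda$ and $\mathbb EB^2$.*

From now on $(\gamma,u)$ is a solution for the true primitives. The loss rate from charging $y$ when $x$ is optimal is

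$$D(y,x):=\Phi(x)-\Phi(y)-(y-x)\Lambda(y)=\lambda\,\mathbb E\big[|Y-x|;\ x\wedge y\le Y<x\vee y\big]. \tag{5}$$

By Lemma 1, $0\le D(y,q^*(\mathbf w))\le\lambda(1+\gamma m)$ whenever $y\ge w_1$.

**Lemma 3.** *For every toll process that is predictable with respect to the history of all potential customers,*

$$S(T)=\gamma T+\mathbb E\,u(\mathbf V(T))-\mathbb E\int_0^T D\big(P(t),q^*(\mathbf V(t))\big)\,dt. \tag{6}$$

*Proof.* By (3), $u(\mathbf V)$ changes at rate $\Phi(q^*)-\gamma$ between joining epochs. At a joining epoch it increases by $q^*-V_1$ on average. Therefore

$$\mathbb E\,u(\mathbf V(T))=\mathbb E\int_0^T\big[\Phi(q^*)-\gamma+\Lambda(P)(q^*-V_1)\big]dt .$$

Welfare accrues at the expected rate $\Phi(P)+\Lambda(P)(P-V_1)$. Subtracting gives (6). ∎

By (1) and (2), $0\le\mathbb E\,u(\mathbf V(T))\le\gamma\lambda\,\mathbb E(1+B)^2$. Thus the schedule $q^*$ earns $\gamma T+O(1)$.

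A planner who sees each valuation, and may admit any customer with $Y\ge V_1$, cannot do better. Indeed, the same computation applies, and $\lambda\,\mathbb E[(Y-q^*)\mathbf 1\{\text{admitted}\}]\le\Phi(q^*)$. We therefore define the *regret* as

$$R(T):=\gamma T-S(T).$$

**Example 1.** Let $s=1$ and $B\ge1$. Differentiating (3) gives $(q^*)'(v)=1+\Phi(q^*(v))$ for $v>0$. As the workload drains from 1 to 0, the optimal price falls through all of $[q^\circ,1]$ at a speed between 1 and $1+\gamma$. ⋄

## 3. Learning procedure

No toll is charged before time 1. After that, time is divided into epochs $[n_k,2n_k)$ with $n_k:=2^k$, $k\ge0$. Put

$$h_k:=1/\lceil\sqrt{n_k}\,\rceil,\qquad \delta_k:=n_k^{-1/3}.$$

Within an epoch we often drop the index $k$, and we call $y_j:=jh$, $j\ge0$, the *grid prices*. Each epoch has a working schedule $\hat q_k$. The first is the *free schedule* $\hat q_0(\mathbf w)=w_1$.

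- **Pricing.** The price $P(t)$ is $\pi(\mathbf V(t-))$ rounded up to the grid, where
$$\pi(\mathbf w):=\max\big\{w_1,\ \hat q_k(\mathbf w)-(\delta-|\mathbf w|)^+\mathbf 1\{\mathbf w\ne\mathbf 0\}\big\}.$$
Thus a small discount is given just before the system empties. Let $a=a_k$ be $(\hat q_k(\mathbf 0)-\delta)^+$ rounded up to the grid.

- **Estimation.** Let $r=r_k$ be the largest power of two, not exceeding $n$, with two properties: at least $r$ customers joined in the epoch, and every grid price in $(a,1]$ was posted for at least $rh$ time units. Let $N_j(\theta)$ count the customers who joined during the first $\theta$ time units of the epoch at price $y_j$. Put
$$\hat\Phi(y_i):=\frac1r\sum_{j:\ y_i<y_j\le1}N_j(rh),\qquad y_i\ge a. \tag{7}$$
Interpolate linearly, and extend by a constant to the left of $a$, so that $\hat\Phi\in\mathscr C$. Let $\hat G$ be the empirical distribution of $\min\{B,\sqrt r\}$ over the first $r$ joining customers of the epoch.

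- **Update.** Let $\hat q$ be the schedule for $(\hat\Phi,\hat G)$. It is *accepted* if $r\ge n^{5/6}$ and, in addition, either $a=0$ or $\hat q(\mathbf 0)>a+\delta/4$. In that case $\hat q_{k+1}:=\hat q$. Otherwise, or if no $r$ exists, $\hat q_{k+1}$ is the free schedule.

**Remark 1.** The discount extends the range of observed prices slightly below the unknown $q^\circ$. It applies during a fraction $O(\delta)$ of the time. With a bounded density it therefore costs $O(\delta^3)=O(1/n)$ per unit time, although $\delta$ is much larger than the estimation error $n^{-1/2}$. The acceptance test detects the rare epochs in which the range was still too short. ⋄

**Assumption.** *For some $\alpha\in[0,1]$ and $\kappa\in(0,1)$:*

- *(A1) $\lambda\le1/\kappa$ and $\lambda\,\mathbb EY\ge\kappa$.*
- *(A2) $\mathbb EB^3\le1/\kappa$ and $\mathbb P(B\ge1+\kappa)\ge\kappa$.*
- *(A3) $\mathbb P(y\le Y<y+x)\le x^\alpha/\kappa$ for all $y$ and all $x>0$.*

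Define $\psi_1(T):=\log T$, and $\psi_\alpha(T):=T^{(1-\alpha)/2}$ for $\alpha<1$.

**Theorem 1.** *If (A1)–(A3) hold, the policy above satisfies $R(T)\le C\psi_\alpha(T)$ for all $T\ge2$, where $C$ depends only on $s$, $\alpha$ and $\kappa$.*

### 3.1. Discussion of assumptions

1. Any given model satisfies (A1) for small $\kappa$. There is no restriction on the load.
2. Assumption (A2) holds for small $\kappa$ whenever $\mathbb EB^3<\infty$ and $\mathbb P(B>1)>0$. This covers all exponential, gamma, lognormal and phase-type distributions. The second condition ensures that delays occasionally exceed every customer's tolerance.
3. Assumption (A3) is void for $\alpha=0$. For $\alpha=1$ it says that $H$ has a bounded density. The density need not be continuous or positive.

The policy uses neither $\alpha$ nor $\kappa$. In what follows, $c$ and $C$ denote positive constants that depend only on $(s,\alpha,\kappa)$ and may change from line to line. The phrase "for large $k$" is uniform in the same sense.

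### 3.2. Proofs

The estimator (7) has no information on prices below $a$. It therefore estimates $\Phi_a(y):=\Phi(\max\{y,a\})$. Let $q^{[a]}$ be the schedule for $(\Phi_a,G)$.

**Lemma 4.** *Let $a\ge0$. If $a\le q^\circ$, or if $a<q^{[a]}(\mathbf 0)$, then $q^{[a]}=q^*$.*

*Proof.* In the first case $q^*\ge a$ by Lemma 1. Hence $(\gamma,u)$ is also a solution for $(\Phi_a,G)$.

In the second case let $\gamma_a$ be the rate of a solution for $(\Phi_a,G)$. Since $0<q^{[a]}(\mathbf 0)\le\gamma_am$, it is positive. On $[0,\infty)$ the function $\Phi$ is strictly decreasing wherever it is positive. So, for every $\mathbf w$,

$$\Phi_a(q^{[a]}(\mathbf w))\le\gamma_a=\Phi(q^{[a]}(\mathbf 0))<\Phi(a).$$

This forces $q^{[a]}>a$ everywhere, and the solution for $(\Phi_a,G)$ is also one for $(\Phi,G)$. In both cases uniqueness completes the proof. ∎

The sample size $r_k$ is random, so we define the estimators for every power of two $r\le n_k$. To do so we supplement the data of the epoch, for the analysis only. On an independent arrival stream, post the grid prices in $(a,1]$ in turn until each has been posted for at least $n$ time units in total. Also append independent copies of $B$ to the observed service requirements. Denote the resulting estimators by $\hat\Phi_r$ and $\hat G_r$; for $r=r_k$ they are those used by the policy. Put

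$$\Delta_k(r):=\|\hat\Phi_r-\Phi_{a_k}\|_\infty+\int_0^\infty|\hat G_r(x)-G(x)|\,dx .$$

**Lemma 5.** *For every $k$ and every power of two $r\le n_k$, $\ \mathbb E\,\Delta_k(r)^{12}\le Cr^{-6}$.*

*Proof.* Condition on the history at the start of the epoch. Fix nonnegative measurable functions $f_j$ supported on $[0,n]$. When the price is $y_j\in(a,1]$ and has so far been posted for time $\theta$, put $g(t):=f_j(\theta)$. At other prices put $g(t):=0$.

The joining process $N$ has intensity $\Lambda(P(t))$. Hence

$$\exp\Big(-\int g\,dN+\int(1-e^{-g})\Lambda(P)\,dt\Big)$$

is the terminal value of a bounded martingale with mean one [5]. After the supplement, the second integral equals the constant $\sum_j\Lambda(y_j)\int_0^n(1-e^{-f_j(\theta)})\,d\theta$. This identifies the joint Laplace functional of the $N_j$. On $[0,n]$ they are independent Poisson processes with rates $\Lambda(y_j)$, whatever the queue does.

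Thus the conditional mean of $\hat\Phi_r$ is a Riemann sum for $\Phi_a$. Since $\Lambda$ is monotone, the bias is at most $\lambda h\le\lambda r^{-1/2}$.

The random error is linear between grid points. At the grid points it is $1/r$ times a partial sum of independent centered Poisson variables, whose parameters add up to at most $\lambda r$. A centered Poisson variable with parameter $\mu$ has $L^{12}$-norm at most $C(1+\sqrt\mu)$. By Doob's inequality, the $L^{12}$-norm of $\|\hat\Phi_r-\Phi_a\|_\infty$ is at most $Cr^{-1/2}$.

The service requirements of successive joining customers are i.i.d., because a joining decision does not depend on the customer's own requirement. Write $\bar G:=1-G$, so that $\bar G(x)\le C(1+x)^{-3}$ by (A2). For $x<\sqrt r$, Rosenthal's inequality [16] for an average of indicators gives

$$\|\hat G_r(x)-G(x)\|_{L^{12}}\le C\big(r^{-1/2}\bar G(x)^{1/2}+r^{-11/12}\bar G(x)^{1/12}\big).$$

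The integral of the right-hand side over $[0,\sqrt r]$ is at most $C(r^{-1/2}+r^{-11/12+3/8})\le Cr^{-1/2}$. The range $x\ge\sqrt r$ contributes $\mathbb E(B-\sqrt r)^+\le r^{-1/2}\,\mathbb EB^2$. Minkowski's inequality completes the proof. ∎

It remains to show that the queue supplies enough data. Put

$$b:=(2/\kappa^2)^{1/3},\qquad \zeta:=\tfrac12\gamma e^{-\lambda b},$$

and define $y^\dagger\in(0,1)$ by $\Phi(y^\dagger)=\zeta$. By Lemma 1, $\zeta\ge c$.

Divide the time axis into consecutive blocks of length $b+1$. A block is *favourable* if:

- $Z=0$ at its start;
- exactly $s$ potential customers arrive in it, all in its first $\kappa/2$ time units;
- each of them has $Y\ge y^\dagger$ and $1+\kappa\le B\le b$.

This event does not depend on the policy.

**Lemma 6.** *(a) Each block is favourable with probability at least $c$. There is a constant $c_1>0$ such that, with probability at least $1-C/n_k$, epoch $k$ contains at least $c_1n_k$ favourable blocks.*

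*(b) Suppose that during a favourable block the price is at most $q^*(\mathbf w)+\zeta/\lambda$ in all states with $w_1=0$ and $|\mathbf w|\le b$. Then all $s$ customers join, and $V_1\ge1$ for at least $\kappa/2$ time units. The system then drains to $\mathbf 0$ within the block, without further arrivals.*

*Proof of Theorem 1.* Let $E_k$ be the event that $\Delta_k(r)\le\delta_k/(8C_0)$ for all powers of two $r\in[n_k^{5/6},n_k]$. By Lemma 5 and Markov's inequality,

$$\mathbb P(E_k^c)\le C\delta_k^{-12}n_k^{-5}=C/n_k .$$

Let $F_k$ be the event in Lemma 6(a), and put $\Omega_k:=E_{k-1}\cap F_k\cap E_k$. Then $\mathbb P(\Omega_k^c)\le C/n_k$. We take $k$ large throughout.

▷ *An accepted schedule is accurate.* Suppose that $E_{k-1}$ occurs and that the schedule computed in epoch $k-1$ is accepted. Apply Lemma 2 with $\Psi=\Phi_a$ and $a=a_{k-1}$. It shows that $\hat q_k$ is within $\delta_{k-1}(1+|\mathbf w|)/8$ of $q^{[a]}$. The acceptance test then implies that $a=0$ or $q^{[a]}(\mathbf 0)>a$. By Lemma 4, $q^{[a]}=q^*$.

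Hence, on $E_{k-1}$, the schedule $\hat q_k$ is either free or satisfies

$$|\hat q_k(\mathbf w)-q^*(\mathbf w)|\le\tfrac18\delta_{k-1}(1+|\mathbf w|). \tag{8}$$

In both cases it is $(3+2\lambda)$-Lipschitz, by Lemmas 1 and 2. Since $\delta_{k-1}=2^{1/3}\delta_k$ and $h_k=o(\delta_k)$, we also have

$$a_k=0\qquad\text{or}\qquad a_k\le q^\circ-\delta_k/2. \tag{9}$$

▷ *The next epoch produces enough data.* On $E_{k-1}$ the hypothesis of Lemma 6(b) holds throughout epoch $k$. For the free schedule this is immediate, and otherwise it follows from (8).

Consider the final drain in a favourable block. Along it, $t\mapsto\pi(\mathbf V(t))$ is $(4+2\lambda)$-Lipschitz until the system empties. It starts at or above 1 and tends to $(\hat q_k(\mathbf 0)-\delta_k)^+\le a_k$. So every grid price in $(a_k,1]$ is posted for at least $h_k/(4+2\lambda)$ time units. Each such block also contains a joining customer. Therefore $r_k\ge c_2n_k\ge n_k^{5/6}$ on $E_{k-1}\cap F_k$, for a constant $c_2>0$.

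By (9) and Lemma 4, $q^{[a_k]}=q^*$. If $E_k$ also occurs, the new schedule satisfies $\hat q(\mathbf 0)\ge q^\circ-\delta_k/8$. When $a_k>0$, this exceeds $a_k+\delta_k/4$ by (9). Thus the schedule is accepted on $\Omega_k$, and

$$|\hat q_{k+1}(\mathbf w)-q^*(\mathbf w)|\le C_0\Delta_k^*(1+|\mathbf w|),\qquad \Delta^*_k:=\max_{c_2n_k\le r\le n_k}\Delta_k(r).$$

The maximum is over powers of two, so Lemma 5 gives $\mathbb E(\Delta_k^*)^2\le C/n_k$.

▷ *The loss in epoch $k+1$.* Write $n$, $h$ and $\delta$ for the parameters of this epoch. The loss rate is bounded, so $\Omega_k^c$ contributes at most $C$ to the expected loss.

By (5) and (A3), $D(y,x)\le C|y-x|^{1+\alpha}$. On $\Omega_k$ it follows that, for almost every $t$ in the epoch,

$$D\big(P(t),q^*(\mathbf V(t))\big)\le C\Big[(\Delta_k^*)^{1+\alpha}(1+|\mathbf V(t)|)^2+h^{1+\alpha}+\delta^{1+\alpha}\mathbf 1\{0<|\mathbf V(t)|<\delta\}\Big].$$

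The first $|\mathbf V(n)|$ time units of the epoch contribute at most $C\,\mathbb E|\mathbf V(n)|\le C$. After that, (1) gives $|\mathbf V(t)|\le Z_n(t)$, and $Z_n(t)$ is independent of $\Delta_k^*$. By (2), the first two terms in the bracket contribute at most $Cn\cdot n^{-(1+\alpha)/2}$.

If $0<|\mathbf V(t)|<\delta$, then some customer who arrived before time $2n$ departs within the next $\delta$ time units. The expected measure of such times is at most $2\lambda n\delta$. The third term thus contributes at most $Cn\delta^{2+\alpha}=Cn^{(1-\alpha)/3}$.

Altogether, the expected loss in the epoch is at most $Cn^{(1-\alpha)/2}$. The finitely many early epochs contribute a constant. Summing over $k\le\log_2T$ and applying (6) with $u\ge0$ proves the theorem. ∎

## 4. Lower bound

The rates in Theorem 1 cannot be improved, even by a much better informed regulator.

**Theorem 2.** *Fix $s\ge1$, $\alpha\in[0,1]$, and any $G$ with $\mathbb EB^3<\infty$ and $\mathbb P(B>1)>0$. There are a distribution $H$ satisfying (A3), a compact interval $I\subset(0,\infty)$ and a constant $c>0$ such that, for all large $T$ and every policy,*

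$$\sup_{\lambda\in I}R(T)\ge c\,\psi_\alpha(T).$$

*This remains true if the policy knows $H$, $G$ and $T$, and observes all past potential customers and their valuations.*

For small $\kappa$, all these models satisfy (A1)–(A3). Theorems 1 and 2 therefore show that the minimax regret over that class has order $\psi_\alpha(T)$.

In this section $H$ and $G$ are fixed, and we display the dependence on $\lambda$. Constants may depend on $H$, $G$ and $I$.

**Lemma 7.** *On any compact interval $I\subset(0,\infty)$, and for $\lambda<\lambda'$,*

$$c(\lambda'-\lambda)\le q^\circ_{\lambda'}-q^\circ_\lambda\le C(\lambda'-\lambda).$$

*If $H$ has support $[0,1]$, then $q^\circ_\lambda=1/2$ for some $\lambda=\lambda_0$.*

*Proof of Theorem 2.* Let $U$ be uniform on $[0,1]$. Let $H_\alpha$ be the law of a variable that equals $U$ with probability $1/2$, and each of $\frac12\pm\frac12U^{1/\alpha}$ with probability $1/4$. For $\alpha=0$ we read $U^{1/\alpha}$ as 0. This law satisfies (A3) for every $\kappa\le 1$, and $H_1$ is uniform. We take $H=H_\alpha$.

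▷ *No price suits two different thresholds.* Let $0\le x\le z-\varepsilon$ and $z+\varepsilon\le x'\le1$. Assume that $z=1/2$ if $\alpha<1$. Then, for every $y\ge0$ and $\lambda,\lambda'\in I$,

$$D_\lambda(y,x)+D_{\lambda'}(y,x')\ge c\,\varepsilon^{1+\alpha}. \tag{10}$$

Indeed, if $y>z$, then by (5) the first term is at least $\frac12\lambda\varepsilon\,\mathbb P(z-\varepsilon/2\le Y\le z)$. If $y\le z$, the second term is at least $\frac12\lambda'\varepsilon\,\mathbb P(z\le Y\le z+\varepsilon/2)$. Both probabilities are at least $c\varepsilon^\alpha$.

▷ *Nearby rates cannot be told apart.* Put $L_t(\lambda):=\mathbb E_\lambda D_\lambda(P(t),q_\lambda^*(\mathbf V(t)))$. On the event $\{Z(t)=0\}$, which has probability at least $c$, the system is empty at time $t$.

Given this event, the marked arrivals up to time $t$ form a Poisson process with intensity measure $\lambda\mu_t$. Here $\mu_t$ does not depend on $\lambda$ and has mass at most $t$. The Hellinger affinity of the conditional laws under $\lambda$ and $\lambda'$ is therefore at least $\exp(-t(\sqrt{\lambda'}-\sqrt\lambda)^2/2)$.

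By Le Cam's inequality [19], the mass of the minimum of two laws is at least half their squared affinity. The price $P(t)$ is a function of the marked arrivals and of independent randomization. Consequently, if $|\lambda'-\lambda|\le2t^{-1/2}$,

$$L_t(\lambda)+L_t(\lambda')\ge c\inf_{y\ge0}\big[D_\lambda(y,q^\circ_\lambda)+D_{\lambda'}(y,q^\circ_{\lambda'})\big]. \tag{11}$$

▷ *Conclusion.* By (6), $R(T)\ge\int_0^TL_t(\lambda)\,dt-C$.

For $\alpha<1$, take $I=[\lambda_0/2,2\lambda_0]$ and the two rates $\lambda_0\pm T^{-1/2}$. By Lemma 7, (10) applies with $z=1/2$ and $\varepsilon=cT^{-1/2}$. Integrating (11) over $t\le T$ shows that the two regrets add up to at least $cT^{(1-\alpha)/2}-C$.

For $\alpha=1$, take $I=[1,3]$. For $\lambda\in[1,2]$ and $t\ge1$, put $\lambda'=\lambda+t^{-1/2}$, and let $z$ be the midpoint of $q^\circ_\lambda$ and $q^\circ_{\lambda'}$. Lemma 7, (10) and (11) give $L_t(\lambda)+L_t(\lambda')\ge c/t$. Integrating over $\lambda$ and then over $t$ yields $\int_IR(T)\,d\lambda\ge c\log T-C$. ∎

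## 5. Queue-length information

We now turn to Naor's information structure. There is one exponential server with known rate $\mu$. Service requirements are not revealed in advance, and both the customers and the regulator see only the number $Q(t)$ in the system. The full price is $P(t)=Q(t-)/\mu+p(t)$. Regret is measured against the optimal welfare rate for this information structure.

**Theorem 3.** *Let $\alpha\in[0,1]$ and let $\kappa$ be sufficiently small. Over the models satisfying (A1), (A3) and $\kappa\le\mu\le1/\kappa$, the minimax regret with queue-length information has order $T^{2/(3+\alpha)}$. The lower bound already holds for $\mu=1$.*

The exponential distribution with mean 1 satisfies (A2). So the models that force regret $\sqrt T$ here for $\alpha=1$ have regret $O(\log T)$ under delay information.

*Proof.* ▷ *Optimal prices.* For $g\ge0$, put $z_i(g):=0$ for integers $i\ge\mu$. For $0\le i<\mu$, define recursively

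$$z_i(g):=\Phi\big((i+g-z_{i+1}(g))/\mu\big).$$

By backward induction, $z_i(g)$ is continuous in $g$ and nonincreasing in both $g$ and $i$. Thus $\gamma=z_0(\gamma)$ has a unique root. Put

$$q_i:=(i+\gamma-z_{i+1}(\gamma))/\mu,\qquad u_0:=0,\qquad u_{i+1}-u_i:=q_i-i/\mu\ge0 .$$

Then $\Phi(q_0)=\gamma$, and $\mu(u_i-u_{i-1})=\gamma-\Phi(q_i)$ for $i\ge1$. The proof of Lemma 3 therefore gives (6), with $Q$ in place of $\mathbf V$. Since $Q\le\mu+1$, the regret differs by a bounded amount from

$$L:=\mathbb E\int_0^TD(P(t),q_{Q(t)})\,dt .$$

▷ *Upper bound.* Apply the same construction to any $\hat\Phi\in\mathscr C$, and put $\Delta:=\|\hat\Phi-\Phi\|_\infty$. Backward induction gives $|\hat z_i(g)-z_i(g)|\le C\Delta$, and shows that $z_i$ is $C$-Lipschitz. Since $g-z_0(g)$ has slope at least 1, we get $|\hat\gamma-\gamma|\le C\Delta$. Hence $|\hat q_i-q_i|\le C\Delta$ for all $i$.

Let $r:=\lceil T^{2/(3+\alpha)}\rceil$ and $h:=1/\lceil\sqrt r\,\rceil$. Post each grid price in $(0,1]$ for $rh$ units of idle time, and charge a toll of 2 while the server is busy. This phase has expected length at most $r(1+\lambda/\mu)$. Compute (7) with $a=0$, and use the prices $\hat q_i$ thereafter.

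As in Lemma 5, $\mathbb E\Delta^2\le C/r$. Hence

$$L\le Cr+CTr^{-(1+\alpha)/2}\le CT^{2/(3+\alpha)}.$$

▷ *Lower bound.* Take $\mu=1$ and $H=H_\alpha$. Then nobody joins a busy system, and $q_0=\gamma=\Phi(\gamma)$. Choose $\lambda=1/(2\,\mathbb E(Y-\frac12)^+)\ge1$, so that $\gamma=1/2$. For small $\varepsilon>0$, consider the demand functions

$$\Lambda_\pm:=\Lambda\pm\varepsilon\chi,\qquad \chi(y):=\big(\tfrac1{16}-|y-\tfrac{13}{16}|\big)^+ .$$

Since $H_\alpha$ has a uniform component, both are valid demand functions satisfying (A1) and (A3). They agree with $\Lambda$ outside $J:=[\frac34,\frac78]$ and are bounded away from zero on $J$.

Their optimal prices solve $\gamma_\pm-\Phi(\gamma_\pm)=\pm\varepsilon\int\chi$. Thus $c\varepsilon\le\pm(\gamma_\pm-\frac12)\le C\varepsilon$. In particular, any price in $J$ incurs a loss rate of at least $c$.

Let $L_\pm$ be the expected losses of a given policy in the two models. The point-process likelihood [5] shows that the Kullback–Leibler divergence between the laws of the observations equals

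$$\mathbb E_+\int_0^T\Big[\Lambda_+\log\frac{\Lambda_+}{\Lambda_-}-\Lambda_++\Lambda_-\Big](P(t))\,dt\ \le\ C\varepsilon^2\,\mathbb E_+\int_0^T\mathbf 1\{P(t)\in J\}\,dt\ \le\ C\varepsilon^2L_+ .$$

Suppose that $L_+\le c\varepsilon^{-2}$ for a sufficiently small $c$. By Pinsker's inequality, the total variation distance between the two laws is then at most $1/(2+2\lambda)$.

Under any policy, $\mathbb P_+(Q(t)=0)\ge1/(1+\lambda)$. So the minimum of the two laws gives mass at least $1/(2+2\lambda)$ to $\{Q(t)=0\}$. Inequality (10) involves only valuations near $1/2$ and remains valid for the two models. It yields $L_++L_-\ge cT\varepsilon^{1+\alpha}$.

In all cases, $\max\{L_+,L_-\}\ge c\min\{\varepsilon^{-2},T\varepsilon^{1+\alpha}\}$. Taking $\varepsilon=T^{-1/(3+\alpha)}$ completes the proof. ∎

## 6. Concluding remarks

When delays are announced, socially optimal tolls can be learned from joining decisions alone, at the same order of regret as when a single arrival rate is unknown. With queue lengths, the optimal policy uses only finitely many prices, and the demand at the other prices has to be measured by costly experiments.

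Some questions remain open. Our proof relies on a known delay cost that is common to all customers; otherwise demand is no longer a function of one full price. We do not know the minimax rate for service distributions with $\mathbb P(B>1)=0$. Our constants grow exponentially with the load, and we have not tried to optimize them. Finally, the policy solves an $s$-dimensional dynamic program once per epoch, and we make no claim about its computational cost for large $s$.

## References

1. S. A. Bodas, H. Honnappa, M. Mandjes and L. Ravner. A stochastic optimization algorithm for revenue maximization in a service system with balking customers. arXiv:2512.21350, 2025.
2. A. V. den Boer and B. Zwart. Dynamic pricing and learning with finite inventories. *Operations Research* 63, 2015.
3. E. Boursier, T. Garrec, V. Perchet and M. Scarsini. Making the most of your day: online learning for optimal allocation of time. *NeurIPS*, 2021.
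4. R. L. Bray. Logarithmic regret in multisecretary and online linear programs with continuous valuations. arXiv:1912.08917.
5. P. Brémaud. *Point Processes and Queues: Martingale Dynamics.* Springer, 1981.
6. A. N. Burnetas and M. N. Katehakis. Optimal adaptive policies for Markov decision processes. *Mathematics of Operations Research* 22, 1997.
7. N. Cesa-Bianchi, R. Colomboni and M. Kasy. Adaptive maximization of social welfare. arXiv:2310.09597.
8. X. Chen, G. Hong and Y. Liu. Queueing-aware learning for multi-price dynamic pricing. arXiv:2612.02534, 2026.
9. A. Cohen, V. G. Subramanian and Y. Zhang. Learning-based optimal admission control in a single server queuing system. *Stochastic Systems* 14, 2024.
10. R. Hassin. On the optimality of first come last served queues. *Econometrica* 53, 1985.
11. Y. Inoue, L. Ravner and M. Mandjes. Estimating customer impatience in a service system with unobserved balking. *Stochastic Systems* 13, 2023. arXiv:2005.03576.
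12. S. G. Johansen and S. Stidham. Control of arrivals to a stochastic input–output system. *Advances in Applied Probability* 12, 1980.
13. S. A. Lippman and S. Stidham. Individual versus social optimization in exponential congestion systems. *Operations Research* 25, 1977.
14. P. Naor. The regulation of queue size by levying tolls. *Econometrica* 37, 1969.
15. D. Podorojnyi and L. Ravner. Estimation of service value parameters for a queue with unobserved balking. arXiv:2409.04090.
16. H. P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel Journal of Mathematics* 8, 1970.
17. M. Scarsini and E. Shmaya. A characterization of universally optimal queueing regimes. arXiv:2401.13812, 2024.
18. S. M. Ross. *Introduction to Stochastic Dynamic Programming.* Academic Press, 1983.
19. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
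20. L. Weber, A. Bušić and J. Zhu. Reinforcement learning and regret bounds for admission control. *ICML*, 2024.

## Appendix: Proofs

*Proof of Lemma 1.* ▷ *Existence.* We use the vanishing discount method [18]. Let $\nu>0$ be a Lipschitz constant of $\Psi$, and let $\beta>0$. For bounded continuous $f$ on $\mathcal W$, define

$$\mathcal Kf(\mathbf w):=\nu f(\mathbf w)+\Psi\big(w_1+f(\mathbf w)-\mathbb Ef(\mathbf w\oplus B)\big),\qquad \mathcal Tf(\mathbf w):=\int_0^\infty e^{-(\nu+\beta)x}\,\mathcal Kf(\mathbf w\ominus x)\,dx .$$

The expression $\nu x+\Psi(w+x-y)$ is nondecreasing in $x$ and $y$, and nonincreasing in $w$. So $\mathcal T$ preserves order and maps nonincreasing functions to nonincreasing functions.

Adding a constant to $f$ adds $\nu/(\nu+\beta)$ times that constant to $\mathcal Tf$. Hence $\mathcal T$ is a contraction. It also preserves the bounds $0\le f\le\Psi(0)/\beta$. Its fixed point $f_\beta$ is therefore nonincreasing and obeys these bounds.

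Put $u_\beta:=f_\beta(\mathbf 0)-f_\beta$, and define $q_\beta$ from $u_\beta$ as in (3). Differentiating the fixed-point equation along $t\mapsto\mathbf w\ominus t$ and integrating again gives

$$u_\beta(\mathbf w)-u_\beta(\mathbf w\ominus t)=\int_0^t\big[\beta f_\beta-\Psi(q_\beta)\big](\mathbf w\ominus x)\,dx\le t\,\Psi(0).$$

If $\|\mathbf w-\mathbf w'\|_\infty\le t$, then $\mathbf w\ominus t\le\mathbf w'$, so that $u_\beta(\mathbf w)\le u_\beta(\mathbf w')+t\Psi(0)$. The functions $u_\beta$ are thus uniformly Lipschitz.

By the Arzelà–Ascoli theorem, along some sequence $\beta\downarrow0$ we have $u_\beta\to u$ locally uniformly and $\beta f_\beta(\mathbf 0)\to\gamma$. Dominated convergence gives (3).

▷ *General properties.* Taking $\mathbf w=\mathbf 0$ in (3) gives $\gamma=\Psi(q(\mathbf 0))$. The left-hand side of (3) is nonnegative, so dividing by $t$ and letting $t\downarrow0$ gives $\Psi(q)\le\gamma$. The right-hand side is at most $\gamma t$, so the argument above shows that $u$ is $\gamma$-Lipschitz. The claims about $q$ follow from its definition, because $\mathbf w\le\mathbf w\oplus x$ and $\|\mathbf w\oplus x-\mathbf w\|_\infty\le x$.

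▷ *The true primitives.* We have $\gamma=\Phi(q^\circ)\ge\Phi(0)-\lambda\gamma m$, which is the stated lower bound on $\gamma$. In particular $\Phi(q^\circ)>0$, so $\Phi$ is strictly decreasing on $[0,q^\circ]$. Then $\Phi(q^*)\le\Phi(q^\circ)$ implies $q^*\ge q^\circ$.

Finally, let $w_1=0$ and put $z(t):=\Phi(q^*(\mathbf w\ominus t))$. Because a server is idle, $(\mathbf w\oplus B)\ominus t\le(\mathbf w\ominus t)\oplus B$. Hence

$$u(\mathbf w\oplus B)\le u((\mathbf w\ominus t)\oplus B)+\gamma t .$$

By (3), $u(\mathbf w)=u(\mathbf w\ominus t)+\gamma t-\int_0^tz$. Taking expectations and subtracting, we obtain

$$q^*(\mathbf w)\le q^*(\mathbf w\ominus t)+\int_0^tz(x)\,dx .$$

Since $\Phi$ is nonincreasing and $\lambda$-Lipschitz, $z(t)\le z(0)+\lambda\int_0^tz$. Gronwall's inequality gives $\gamma=z(|\mathbf w|)\le z(0)e^{\lambda|\mathbf w|}$, which is (4). ∎

*Proof of Lemma 2.* Let $(\gamma,u)$ be the solution for $(\Psi,G)$. First, $\hat\gamma\le\hat\Psi(0)\le\Psi(0)+1\le\lambda+1$.

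Put $\tilde q(\mathbf w):=w_1+\mathbb E\,\hat u(\mathbf w\oplus B)-\hat u(\mathbf w)$ with $B\sim G$. Since $\hat u$ is $\hat\gamma$-Lipschitz, $|\tilde q-\hat q|\le(\lambda+1)\Delta$. Hence the function $\xi:=\hat\Psi(\hat q)-\Psi(\tilde q)$ satisfies $|\xi|\le C_1\Delta$, where $C_1:=1+\lambda(\lambda+1)$.

Write $\Psi(\tilde q)-\Psi(q)=-\ell\,(\tilde q-q)$, with $\ell(\mathbf w):=0$ where $\tilde q=q$. Then $0\le\ell\le\lambda$. Also $\ell(\mathbf w)=0$ if $w_1\ge1$, because both prices are then at least 1.

Consider an auxiliary queue with service distribution $G$, in which customers join at rate $\ell(\mathbf V)$. It can be constructed by thinning the potential arrivals, and it satisfies (1). Let $d:=\hat u-u$. By (3), $d(\mathbf V)$ changes between joining epochs at rate

$$\xi-\ell\,(\tilde q-q)-(\hat\gamma-\gamma).$$

Its jumps contribute the mean rate $\ell\,(\tilde q-q)$. Therefore

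$$d(\mathbf V(t))-\int_0^t\big[\xi(\mathbf V(x))-(\hat\gamma-\gamma)\big]dx$$

is a martingale. Start from $\mathbf 0$, take expectations, and divide by $t$. By (1) and (2), $\mathbb E|d(\mathbf V(t))|$ is bounded. Letting $t\to\infty$ gives $|\hat\gamma-\gamma|\le C_1\Delta$.

Now start from $\mathbf w$, and let $\tau$ be the first time at which the system is empty. To bound its mean, put $\sigma_0:=0$ and $\sigma_{j+1}:=\sigma_j+|\mathbf V(\sigma_j)|$. By (1) and (2), given the past at $\sigma_j$, the variable $|\mathbf V(\sigma_{j+1})|$ vanishes with probability at least $e^{-\lambda(1+m)}$ and has mean at most $\lambda\,\mathbb E(1+B)^2$. The sequence stops once the system is empty. Summing a geometric series gives

$$\mathbb E\tau\le|\mathbf w|+\lambda\,\mathbb E(1+B)^2e^{\lambda(1+m)}.$$

On $\{\tau>t\}$ we have $|\mathbf V(t)|\le\tau$. As $d$ is Lipschitz and $d(\mathbf 0)=0$, it follows that $\mathbb E|d(\mathbf V(t\wedge\tau))|\to0$. Optional stopping yields $|d(\mathbf w)|\le2C_1\Delta\,\mathbb E\tau$. The lemma now follows from

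$$|\hat q(\mathbf w)-q(\mathbf w)|\le|\hat q(\mathbf w)-\tilde q(\mathbf w)|+\mathbb E|d(\mathbf w\oplus B)|+|d(\mathbf w)| . \qquad∎$$

*Proof of Lemma 6.* (a) By (A2) and Markov's inequality, $\mathbb P(1+\kappa\le B\le b)\ge\kappa/2$. Also $\Lambda(y^\dagger)\ge\Phi(y^\dagger)=\zeta$. Together with (2), this shows that a block is favourable with probability at least

$$e^{-\lambda(1+m)}\,e^{-\lambda(b+1)}\,\frac{(\zeta\kappa^2/4)^s}{s!}\ge c .$$

Consider blocks $i<j$. Let $O$ be the event that, for some potential customer who arrives before the end of block $i$, the arrival time plus $1+B$ exceeds the start of block $j$.

The event that block $j$ is favourable is the intersection of $O^c$ with an event determined by the arrivals after block $i$. The latter event is independent of the arrivals up to the end of block $i$. Hence the covariance of the two favourability indicators is at most

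$$\mathbb P(O)\le\lambda\,\mathbb E\big(1+B-(j-i-1)(b+1)\big)^+ .$$

The sum of these bounds over $j>i$ is at most $C$. For large $k$, the number of favourable blocks in epoch $k$ thus has mean at least $cn_k$ and variance at most $Cn_k$. Chebyshev's inequality proves (a), and small $k$ are covered by enlarging $C$.

(b) By (1), the system is empty at the start of the block. Each of the $s$ customers therefore finds a state with $w_1=0$ and $|\mathbf w|\le b$. In such a state, (4) gives $\Phi(q^*(\mathbf w))\ge2\zeta$. Since $\Phi$ is $\lambda$-Lipschitz, $q^*(\mathbf w)+\zeta/\lambda\le y^\dagger$. So all $s$ customers join.

Measure time from the start of the block. All servers are then busy from time $\kappa/2$ until at least time $1+\kappa$. Hence $V_1\ge1$ on $[\kappa/2,\kappa]$. The system is empty again by time $\kappa/2+b<b+1$. ∎

*Proof of Lemma 7.* The upper bound follows from Lemma 2. For the lower bound, put $\varphi(y):=\mathbb E(Y-y)^+$, so that $\gamma_\lambda=\lambda\varphi(q_\lambda^\circ)$.

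Run the system with rate $\lambda'$ under its own optimal schedule, and repeat the computation of Lemma 3 with $u_\lambda$ in place of $u_{\lambda'}$. Dropping the nonnegative loss term gives

$$S(T)\le\gamma_\lambda T+\mathbb E\,u_\lambda(\mathbf V(T))+(\lambda'-\lambda)\,\mathbb E\int_0^T\varphi\big(q^*_\lambda(\mathbf V(t))\big)\,dt .$$

The integrand is at most $\gamma_\lambda/\lambda$, and it vanishes when $V_1\ge1$. By Lemma 6, the expected long-run fraction of time with $V_1\ge1$ is at least a constant $\rho>0$, uniformly on $I$. Dividing by $T$ and letting $T\to\infty$, we get

$$\gamma_{\lambda'}\le\gamma_\lambda+(\lambda'-\lambda)(1-\rho)\frac{\gamma_\lambda}{\lambda}.$$

Equivalently,

$$\varphi(q^\circ_\lambda)-\varphi(q^\circ_{\lambda'})\ge\rho\,\frac{\gamma_\lambda}{\lambda\lambda'}\,(\lambda'-\lambda).$$

As $\varphi$ is nonincreasing and 1-Lipschitz, this proves the lower bound.

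For the last claim, note that $q^\circ_\lambda\le m\gamma_\lambda\le m\lambda$, which tends to 0 as $\lambda\downarrow0$. On the other hand, the work admitted by time $T$ is at most $sT+s|\mathbf V(T)|$, and each joining customer contributes at most 1 to welfare. Hence $\gamma_\lambda\le s/m$, and $\varphi(q^\circ_\lambda)\to0$ as $\lambda\to\infty$. If $H$ has support $[0,1]$, this means that $q^\circ_\lambda\to1$. By continuity, $q^\circ_\lambda=1/2$ for some $\lambda$. ∎
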